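# Photon gates with stationary light in a fiber-coupled ensemble: the exact limit and a way past it

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well light trapped in a fiber-coupled atomic ensemble can implement a deterministic two-photon gate. For all controls that conserve the number of excitations, including those used for stationary light pulses, the smallest error is asymptotically $4/\sqrt{\mathrm{OD}\cdot\mathrm{OD}^*}$. Here OD is the optical depth and $\mathrm{OD}^*\ll1$ the optical depth per atom. We then show that twisting the stored collective spin overcomes this limit. The error becomes at most of order $(\mathrm{OD}^2\cdot\mathrm{OD}^*)^{-1/3+\delta}$ for any $\delta>0$, without measurements or Rydberg interactions. All results are analytical.

*Introduction.*—Interactions between single photons are a central aim of quantum nonlinear optics [1]. Stationary light pulses (SLPs) offer a route without a cavity, because the atoms themselves hold the light in place [2,3]. Blatt *et al.* observed SLPs and light storage in a hollow-core fiber, with OD up to 400 and $\mathrm{OD}^*=0.0037(6)$ [4]. Following Ref. [5], they identified $\mathrm{OD}\cdot\mathrm{OD}^*$ as the figure of merit for nonlinear interactions. Peters *et al.* later reached the single-photon level [6].

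The best deterministic gate known to us for this platform is that of Iakoupov, Borregaard, and Sørensen [7]. Let $\beta=\Gamma_{1D}/\Gamma'$ be the ratio of guided to free-space decay, so that $\mathrm{OD}^*\simeq2\beta$ and $\mathrm{OD}\simeq2N\beta$ for $N$ atoms. Their gate error is
$$\varepsilon\simeq\frac{\pi}{\beta\sqrt N}. \tag{1}$$

Here we lower the constant $\pi$ to 2 and prove that no excitation-conserving scheme does better. We then give a gate that improves the exponent of $N$ from $1/2$ to almost $2/3$. This is a theoretical advance on what such a fiber can do. We report no experiment and do not improve the measured efficiencies of Refs. [4,6].

*Setup.*—We use the standard model of atoms coupled to a waveguide [7,8]. Retardation and ground-state decoherence are neglected, and free-space scattering is included in full. Each of two input pulses, A and B, contains zero or one photon. The target is the controlled-phase gate $\mathrm{diag}(1,1,1,-1)$, and the error is $\varepsilon=1-\mathcal F$, where $\mathcal F$ is the unconditional Choi fidelity. This is the measure of Ref. [7], with the idle rails taken to be lossless. The protocol may choose the pulse shapes.

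We call a gate *conserving* if its control fields preserve the excitation number of each atom. Positions, level schemes, and the dependence of the controls on atom and time are otherwise arbitrary. This covers electromagnetically induced transparency, light storage, SLPs with Kerr-type couplings, and the gate of Ref. [7].

Our own gates use $M$ central atoms between Bragg mirrors made of further atoms [8], addressed through a Sagnac loop [7]. A central atom has ground levels $|0\rangle,|1\rangle$ and guided transitions $|0\rangle\leftrightarrow|e_0\rangle$ and $|1\rangle\leftrightarrow|e_1\rangle$. All atoms sit on lattice sites, and $N$ includes the mirrors.

*Results & Discussion.*—We begin with conserving gates. All proofs are in the Supplemental Material.

**Theorem 1.** *Every conserving gate obeys*
$$(4+\beta\sqrt N)\,\varepsilon+4\sqrt{\beta\varepsilon}\ge2,\qquad\text{and hence}\qquad \varepsilon\ge\frac{2-6N^{-1/4}}{4+\beta\sqrt N}. \tag{2}$$

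**Theorem 2.** *For $\beta\le1$ and $\beta\sqrt N\to\infty$, there is a conserving gate with*
$$\varepsilon=\frac{2+o(1)}{\beta\sqrt N}. \tag{3}$$

The second theorem uses the reflection gate of Duan and Kimble [9], with a stored photon acting as the impurity as in Ref. [7]. For the same small error it needs $\pi^2/4\approx2.5$ times fewer atoms than Eq. (1). Together, the two theorems make the figure of merit of Refs. [4,5] exact. The values quoted above correspond to $\beta\sqrt N\approx0.61$, for which Eq. (2) gives $\varepsilon>0.4$ whatever the pulse sequence.

The limit disappears if we also allow global rotations between $|0\rangle$ and $|1\rangle$ and a weak drive on $|1\rangle\leftrightarrow|e_1\rangle$.

**Theorem 3.** *For every $0<\delta<1$ there is a constant $C_\delta$ such that, for all $\beta\le1$ and all $N$, a deterministic gate without measurements reaches*
$$\varepsilon\le C_\delta\,\big(\beta N^{2/3}\big)^{-1+\delta}. \tag{4}$$

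A fixed error therefore needs only $N\propto\beta^{-3/2}$ atoms, in place of $N\propto\beta^{-2}$. For example, take $N=\beta^{-7/4}$ and $\beta\to0$. Every conserving gate then has $\varepsilon\ge1/2-o(1)$, a value that phase shifters alone achieve, while Eq. (4) tends to zero.

The gate stores the photons as excitations of a collective spin. Light trapped between the mirrors twists this spin by an angle $\mu\sim N^{-2/3}$. A small rotation and the reverse twist follow. The curvature of the Bloch sphere turns this echo into a cubic phase gate of order unity, and cubic gates are then composed into the required sign change.

Each twist scatters many photons into free space. However, this noise commutes with the twist, so it acts as if the spin were unsqueezed. It then mainly shortens the spin and damages the stored state only with probability $O(\mu/\beta)$.

Several ingredients are known:

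- Light-mediated twisting and twisting echoes come from Refs. [10–12].
- Opatrný proposed obtaining higher-order gates from the curvature of the sphere [13]; see also Ref. [14].
- Yanagimoto *et al.* enhanced a cubic gate by squeezing in a Kerr medium [15].
- The tolerance of collective modes to single-atom errors is studied in Refs. [16,17].
- Gate synthesis from commutators follows Refs. [18,19].

The new steps are the general bound, the gate that attains it, and the noise-tolerant echo that leads to Eq. (4).

*Outlook.*—Three limitations remain. (i) We have not evaluated $C_\delta$, so we claim no advantage of Eq. (4) at present atom numbers. (ii) Theorems 2 and 3 require ordered, equally coupled atoms and slow operation, and hence long ground-state coherence. The thermal ensemble of Ref. [4] does not meet these conditions. (iii) We do not claim that the exponent $2/3$ is optimal. Gates based on photon detection and feed-forward [20] use a different resource and lie outside this comparison.

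In conclusion, $\mathrm{OD}\cdot\mathrm{OD}^*$ sets the exact asymptotic limit for conserving gates, including those based on SLPs. With global spin control, a large value of $\mathrm{OD}^2\cdot\mathrm{OD}^*$ is sufficient.

---

# Supplemental Material

## I. Theoretical Description

### A. Hamiltonian

We set $\Gamma'=1$ and write $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. Each atomic level carries an excitation number, which is zero only for the initial level $|0\rangle$. The dipole operator $L_j$ of atom $j$ lowers this number by one. For a central atom, $L_j=|0\rangle\langle e_0|+|1\rangle\langle e_1|$, and the levels $|e_0\rangle,|1\rangle,|e_1\rangle$ carry the numbers $1,1,2$.

As in Ref. [21], arbitrary input and output pulses are represented by lossless harmonic cavities cascaded before and after the fiber. The no-jump Hamiltonian is
$$H=\sum_j\Big(h_j(t)-\frac i2L_j^\dagger L_j\Big)-\frac{i\beta}2\sum_{j,l}e^{ik_0|z_j-z_l|}L_j^\dagger L_l-i\sqrt\beta\sum_j\big(L_j^\dagger E_j+D_j^\dagger L_j\big)+H_{\rm cav}. \tag{S1}$$
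Here $h_j$ is the control Hamiltonian and
$$E_j=\big(e^{ik_0z_j}E_++e^{-ik_0z_j}E_-\big)/\sqrt2 .$$
The incoming fields $E_\pm(t)$ are linear in the annihilation operators of the input cavities. The operators $D_j$ and $D_\pm$ are defined likewise for the output cavities. The term $H_{\rm cav}$ is quadratic and contains only cavity operators.

The jump operators are the $L_j$ and $C_\pm=E_\pm+\sqrt{\beta/2}\sum_je^{\mp ik_0z_j}L_j+D_\pm$, so that
$$i(H-H^\dagger)=\sum_jL_j^\dagger L_j+\sum_\pm C_\pm^\dagger C_\pm. \tag{S2}$$

Let $t_A,t_B,t_{AB}$ be the no-jump amplitudes for A alone, B alone, and both photons to reach their output modes. In a conserving gate, every other Kraus operator lowers the photon number and has zero overlap with the target. Hence
$$\mathcal F=\tfrac1{16}|1+t_A+t_B-t_{AB}|^2. \tag{S3}$$

### B. Limit for conserving gates (Theorem 1)

We compare the ensemble with a linear medium. Define $H_0$ by replacing each atom with harmonic oscillators, one for each level of excitation number 1, keeping all single-excitation matrix elements.

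In the two-excitation space, let $\Pi$ project on states in which no atom is doubly excited, and let $Q=1-\Pi$. The range of $\Pi$ is common to both models, and $\Pi H\Pi=\Pi H_0\Pi$.

Let $\Psi(t)$ be the two-photon input evolved forward with $H$. Let $\Phi(t)$ be the two-photon output evolved backward according to $i\dot\Phi=H_0^\dagger\Phi$. For either state define
$$x_\Psi^2=\sum_j\|L_j\Psi\|^2,\qquad \ell_\Psi=\int x_\Psi^2\,dt.$$

By Eq. (S2), $\ell_\Psi\le1-|t_{AB}|^2$. Initially, $\Phi$ is the bosonic product of two single-particle states whose norms are at least $|t_A|$ and $|t_B|$. Thus $\|\Phi(0)\|\ge|t_At_B|$ and $\ell_\Phi\le1-|t_At_B|^2$. Setting $m=\frac14(1+|t_A|^2+|t_B|^2+|t_{AB}|^2)\ge\mathcal F$, we obtain
$$\ell_\Psi+\ell_\Phi\le4(1-m)\le4\varepsilon. \tag{S4}$$

The overlap $f(t)=\langle\Phi|\Pi|\Psi\rangle$ ends at $t_{AB}$. It starts at $t_0=t_At_B+t_A't_B'$, where the primed amplitudes send a single photon to the other output mode. Its derivative is
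$$i\dot f=\langle\Phi|\Pi HQ-QH_0\Pi|\Psi\rangle.$$

Let $p_j$ project on atom $j$ being singly excited. The operator $\Pi HQ$ moves one excitation from a doubly excited atom to another atom or to an output cavity. Therefore
$$|\langle\Phi|\Pi HQ|\Psi\rangle|\le\sum_j\|L_jQ\Psi\|\Big(\frac\beta2\sum_l\|p_jL_l\Pi\Phi\|+\sqrt\beta\,\|p_jD_j\Phi\|\Big).$$
In the one-excitation space $\sum_jp_j\le1$. Applying the Cauchy–Schwarz inequality in $l$ and then in $j$ gives
$$|\langle\Phi|\Pi HQ|\Psi\rangle|\le x_{Q\Psi}\Big(\frac{\beta\sqrt N}2\,x_{\Pi\Phi}+\sqrt\beta\,e_\Phi\Big),\qquad e_\Phi^2=\sum_\pm\|D_\pm\Phi\|^2 .$$
The term $QH_0\Pi$ obeys the same bound with $\Psi$ and $\Phi$ exchanged and $e_\Psi^2=\sum_\pm\|E_\pm\Psi\|^2$. Since $x_\Psi^2=x_{\Pi\Psi}^2+x_{Q\Psi}^2$, and likewise for $\Phi$,
$$|\dot f|\le\frac{\beta\sqrt N}{2}x_\Psi x_\Phi+\sqrt\beta\,(x_\Psi e_\Phi+x_\Phi e_\Psi).$$

The quantity $e_\Psi^2$ is at most the photon flux leaving the input cavities, so $\int e_\Psi^2\,dt\le2$. The backward evolution is again a cascade, with input and output exchanged, so $\int e_\Phi^2\,dt\le2$. Integrating and using Eq. (S4),
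$$|t_{AB}-t_0|\le\frac{\beta\sqrt N}2\sqrt{\ell_\Psi\ell_\Phi}+\sqrt{2\beta}\big(\sqrt{\ell_\Psi}+\sqrt{\ell_\Phi}\big)\le\beta\sqrt N\,\varepsilon+4\sqrt{\beta\varepsilon}. \tag{S5}$$

For a lower bound, write $(1,t_A,t_B,-t_{AB})=(s+\delta_0,\dots,s+\delta_3)$ with $\sum_i\delta_i=0$. Then $|s|^2=\mathcal F$ and $\sum_i|\delta_i|^2=4(m-\mathcal F)$. It follows that
$$|t_At_B-t_{AB}|=|2s^2+\delta_0\delta_3+\delta_1\delta_2|\ge2\mathcal F-2(m-\mathcal F).$$
Also $|t_A'|^2\le1-|t_A|^2$ and $|t_B'|^2\le1-|t_B|^2$, so $|t_A't_B'|\le2(1-m)$. Hence $|t_{AB}-t_0|\ge2-4\varepsilon$.

Together with Eq. (S5), this proves the first inequality of Eq. (2). The second is immediate if $\varepsilon>2/(\beta\sqrt N)$. Otherwise it follows from $4\sqrt{\beta\varepsilon}\le6N^{-1/4}$. ∎

The proof uses only upper bounds on the couplings. It therefore also covers moving atoms, radially varying couplings bounded by $\beta$, and atoms distributed over several fibers.

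### C. Gate attaining the limit (Theorem 2)

We call a transition *off* when it is far detuned. Limits of large detuning, weak driving, short control pulses, and narrow bandwidth are always taken at fixed $N$.

Place the central atoms at $k_0z\equiv0$. Place $K/2$ two-level atoms to their left at $k_0z\equiv-\varphi$ and $K/2$ to their right at $k_0z\equiv\varphi$, all modulo $2\pi$. Only the symmetric mirror mode $c$ couples to a central atom $j$. From Eq. (S1),
$$H_{cc}=-\frac i2-\frac{i\beta K}2e^{i\varphi}\cos\varphi,\qquad H_{cj}=H_{jc}=-\frac{i\beta}2\sqrt K\,e^{i\varphi}. \tag{S6}$$
The even port of the Sagnac loop couples to atom $j$ with amplitude $\sqrt\beta$ and to $c$ with amplitude $\sqrt{\beta K}\cos\varphi$. The odd port couples to neither.

Choose $M\simeq N^{3/4}$, $K\simeq N-M$, and $\cos^2\varphi=K^{-1/2}$.

With the mirrors off, photon A is absorbed from a rising exponential pulse and transferred from $|e_0\rangle$ to $|1\rangle$. The symmetric excited state decays at rate $M\beta$ into the even port and at rate 1 into free space. Storage followed by retrieval therefore has amplitude $\xi=M\beta/(1+M\beta)$.

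During storage, switch $|0\rangle\leftrightarrow|e_0\rangle$ off. Switch the mirrors on with a detuning that cancels $\mathrm{Re}\,H_{cc}$, and give $|e_1\rangle$ the energy $\omega=\beta\tan\varphi$. A narrowband photon B is then reflected with amplitude
$$r=\frac{1-y}{1+y},\qquad y=b^T(1+2iH_R)^{-1}b,$$
where $H_R$ is the Hermitian part of the active block and $b$ lists its port couplings.

If A is absent, only $c$ is active and $y=y_0=\beta\sqrt K$. If A is stored in any one of the central atoms, then
$$H_R=\begin{pmatrix}0&g\\ g&\omega\end{pmatrix},\qquad g=\frac\beta2\sqrt K\sin\varphi,\qquad b=\begin{pmatrix}\sqrt{y_0}\\ \sqrt\beta\end{pmatrix},$$
and
$$y_1=\frac{y_0(1+2i\omega)+\beta-4ig\sqrt{\beta y_0}}{1+2i\omega+4g^2}=\frac{y_0+\beta}{1+2i\omega+4g^2}=\frac{1+o(1)}{\beta\sqrt N}.$$
This value is the same for every central atom, so the stored spin wave is not distorted.

Absorbing a sign in the output mode of B gives $t_A=\xi$, $t_B=-r_0$, and $t_{AB}=-\xi r_1$. Equation (S3) yields
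$$\varepsilon=\frac1{y_0}+\mathrm{Re}\,y_1+O\big(1-\xi+y_0^{-2}\big)=\frac{2+o(1)}{\beta\sqrt N}.\qquad ∎$$

## II. Details of the Twisting Gate (Theorem 3)

*Reduction to one mode.*—A balanced beam splitter sends the photons into two fibers. Each fiber applies the phases $(1,1,-1)$ to the photon numbers $(0,1,2)$, and the inverse beam splitter follows. Because the two photons bunch, this is the controlled-phase gate [20].

Each fiber contains $M=2\lfloor N/12\rfloor$ central atoms and two mirror pairs with $K=M$ and $\varphi=\pm\pi/4$. Set
$$\eta=\frac1{\beta M^{2/3}}.$$
We may assume that $\eta$ is small, since otherwise Eq. (4) holds by the choice of $C_\delta$. We analyze one fiber. All estimates allow entanglement with the other fiber and with the Choi reference.

*Twisting by trapped light.*—Switch on one resonant mirror pair and switch $|0\rangle\leftrightarrow|e_0\rangle$ off. Give $|e_1\rangle$ the energy $\Delta$ and drive $|1\rangle\leftrightarrow|e_1\rangle$ in phase on all central atoms with Rabi frequency $\Omega$.

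We use the effective-operator theorem [22]. Suppose a weak drive $V_++V_-$ couples ground states to a decaying manifold with no-jump Hamiltonian $H_e$. Then the ground states evolve with no-jump Hamiltonian $-V_-H_e^{-1}V_+$, and each jump operator $C$ becomes $CH_e^{-1}V_+$.

Eliminating $c$ from $H_e$ leaves $\Delta-i/2+\chi L^\dagger L$, where $L$ is the sum of the central dipoles. With $d=\beta M\ge1$, Eq. (S6) gives
$$\chi=-\frac{i\beta}2-\frac{H_{cj}^2}{H_{cc}}=-\frac\beta2\,\frac{\pm d(d+2)+2i(d+1)}{(d+1)^2+1}.$$
Thus $\mathrm{Re}\,\chi$ can have either sign, $|\mathrm{Re}\,\chi|\ge0.3\beta$, and $|\mathrm{Im}\,\chi|\le1/M$.

Let $n_j=|1\rangle\langle1|_j$ and $n=\sum_jn_j$. Cancel the light shift, which is proportional to $n$, and take $\Delta\to\infty$. In units of $(\Omega/2\Delta)^2$,
$$\dot\rho=-i\,\mathrm{Re}\,\chi\,[n^2,\rho]+\sum_j\mathcal D[n_j]\rho+2|\mathrm{Im}\,\chi|\,\mathcal D[n]\rho .$$
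The last term collects guided emission and scattering by the mirrors, whose jump operators are all proportional to $n$.

The three terms commute. Let $\mathbf J$ be the collective spin of the central atoms. After global rotations we obtain the twist $U=e^{-i\mu J_x^2}$, or its inverse, together with a noise channel that commutes with it:
$$e^{\tau\mathcal L},\qquad \mathcal L=\sum_j\mathcal D[\sigma_j^x]+\kappa\mathcal D[J_x],\qquad \tau=\frac{\mu}{4|\mathrm{Re}\,\chi|}\le\frac\mu\beta,\qquad\kappa\le\frac8M. \tag{S7}$$
We fix $\mu=(3/M^2)^{1/3}$, so that $\tau=O(\eta)$.

*Spin sectors.*—The state is always permutation invariant. It is therefore a direct sum of blocks $\rho_J$, one for each total spin $J$. In each block we identify $|J,-J+k\rangle$ with the Fock state $|k\rangle$ of an oscillator $a$ with quadratures $X,P$. Then
$$J_z=k-J,\qquad J_+=a^\dagger\sqrt{2J-k},\qquad k=a^\dagger a .$$
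All operations are extended trivially to $k>2J$.

We compare the true state with a reference state $|\psi\rangle\langle\psi|\otimes\pi$, where $\pi$ is a probability distribution of $J$. The vectors $\psi$ will lie in a bounded set of Schwartz vectors, independent of $M$ and $\beta$. Their weight at $k>M/4$ is then smaller than any power of $1/M$.

Operator estimates below refer to the action on these vectors. For example, when $J\ge M/4$,
$$J_x=\sqrt J\,X+O(M^{-1/2}),\qquad J_y=-\sqrt J\,P+O(M^{-1/2}).$$

*Noise.*—Use Schwinger bosons with $v^\dagger v=k$ and $u^\dagger u=2J-k$. Independent atomic noise acts through three jump operators, leading to $J-1$, $J$, and $J+1$ [23,24]:
$$\sigma^x:\quad\sqrt{w_-}\,\frac{u^2-v^2}{2J},\qquad\sqrt{w_0}\,J_x,\qquad\sqrt{w_+}\,\frac{u^{\dagger2}-v^{\dagger2}}{2J+2};$$
$$\sigma^-:\quad-\sqrt{w_-}\,\frac{v^2}{2J},\qquad\sqrt{w_0}\,\frac{J_-}2,\qquad\sqrt{w_+}\,\frac{u^{\dagger2}}{2J+2}. \tag{S8}$$
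The coefficients are
$$w_-=\frac{J(M+2J+2)}{2J+1},\qquad w_0=\frac{M+2}{J(J+1)},\qquad w_+=\frac{(J+1)(M-2J)}{2J+1}.$$
The form of these operators follows from the Wigner–Eckart theorem. The coefficients are fixed by $\sum_j(\sigma_j^x)^2=M$ and $\sum_j\sigma_j^+\sigma_j^-=M/2+J_z$.

Let $\pi$ follow the classical walk $J\to J\pm1$ with rates $w_\pm$, starting from $J=M/2$. The total rate is $w_++w_-=M$. The drift is $-2J+\zeta(J)$, with $\zeta(J)=(M+1)/(2J+1)-1$.

Let $\tau_{\rm tot}\le1/10$ be the accumulated noise parameter. Define $\bar J=\frac M2e^{-2\tau_{\rm tot}}$ and $Y=J-\bar J$. The function $\zeta$ decreases and $0\le\zeta(\bar J)\le1$, so $Y\zeta(J)\le|Y|$. Hence
$$\frac{d\langle Y^2\rangle}{d\tau_{\rm tot}}\le M+\langle-4Y^2+2|Y|\rangle\le M+1 .$$
With Chebyshev's inequality, this gives
$$\langle Y^2\rangle\le(M+1)\tau_{\rm tot},\qquad\Pr(J<M/4)=O(\tau_{\rm tot}/M). \tag{S9}$$

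For $J\ge M/4$, the outer $\sigma^x$ jump operators act on the oscillator as $\sqrt{w_\mp}\,[1+O(1/M)]$. The middle operator and $\sqrt\kappa J_x$ are $O(1)$. On the reference state, $\mathcal L$ therefore differs from the generator of the walk by $O(1)$ in trace norm. For $J<M/4$ the difference is $O(M)$, which is compensated by the probability in Eq. (S9).

Duhamel's formula and trace-norm contraction now give
$$\big\|e^{\tau\mathcal L}\big(|\psi\rangle\langle\psi|\otimes\pi\big)-|\psi\rangle\langle\psi|\otimes\pi'\big\|_1=O(\tau), \tag{S10}$$
where $\pi'$ is the evolved distribution. This holds although the number of scattering events, of order $M\tau$, is large.

*Cubic gate.*—Apply the twist $U$, then the global rotation
$$\exp\!\big[-i\lambda\sqrt{2/M}\,(2\mu\bar JJ_x-J_y)\big],$$
and then $U^\dagger$. Here $\bar J$ is evaluated after the first twist. By Eq. (S7), this sequence equals the unitary $e^{-i\lambda G_J}$ placed between two noise channels, with
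$$G_J=\sqrt{2/M}\;\big(2\mu\bar JJ_x-U^\dagger J_yU\big).$$

Since $J_y\pm iJ_z$ raise and lower $J_x$, we have exactly
$$U^\dagger J_yU=e^{-i\mu}\big[\cos(2\mu J_x)\,J_y+\sin(2\mu J_x)\,(J-k)\big].$$
The trigonometric factors stand on the left, so their Taylor remainders are bounded by powers of $J_x=O(\sqrt M)$. For $J\ge M/4$,
$$G_J=\sqrt{2/M}\,\Big[-J_y+\tfrac43\mu^3JJ_x^3-2\mu YJ_x\Big]+O\big(\mu+\mu^2M+\mu^5M^3\big).$$
Inserting $\mu^3=3/M^2$ gives
$$G_J=P+X^3+O\Big(M^{-1/3}+\mu|Y|+1-\frac{2J}M\Big). \tag{S11}$$

The ideal gate
$$e^{-i\lambda(P+X^3)}=e^{-iX^4/4}\,e^{-i\lambda P}\,e^{iX^4/4}$$
preserves Schwartz space and acts on it smoothly in $\lambda$. For bounded $\lambda$, Duhamel's formula along the ideal evolution shows that the remainder in Eq. (S11) also bounds the error of the state vector.

A plain rotation about $y$ gives $e^{-i\lambda P}$ within the same bound. Rotations about $z$ replace $X,P$ by $X_\theta,X_{\theta+\pi/2}$, where $X_\theta=X\cos\theta+P\sin\theta$.

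*Pulse sequence.*—We use the eight generators $-iX_{\theta+\pi/2}$ and $-i(X_{\theta+\pi/2}+X_\theta^3)$, with $\theta=0,\frac\pi4,\frac\pi2,\frac{3\pi}4$. Their differences give $-iX_\theta^3$.

With $W$ denoting Weyl ordering,
$$[X^3,P^3]=9i(X^2P^2)_W-\tfrac32i,\qquad (X^2P^2)_W+(X_{\pi/4}^2X_{3\pi/4}^2)_W=k^2+k+\tfrac12 .$$
Therefore
$$Z=[-iX_0^3,-iX_{\pi/2}^3]+[-iX_{\pi/4}^3,-iX_{3\pi/4}^3]=-9i(k^2+k)-\tfrac32i .$$
Up to a global phase, $(-1)^ke^{\pi Z/18}$ applies the required phases $(1,1,-1)$. The factor $(-1)^k$ is a phase shift of the output pulse.

Fix an integer $q\ge2$ and consider the free nilpotent Lie group of step $q$ on eight generators. A connected Lie group is generated by the one-parameter subgroups of any set that generates its Lie algebra. Thus $e^Z$ equals a finite product $\prod_ie^{c_iA_i}$ in this group, where the $c_i$ are real and each $A_i$ is a generator.

The element $Z$ is homogeneous of degree two. Rescaling the generators by $s$ shows that $\prod_ie^{sc_iA_i}$ and $e^{s^2Z}$ have the same Taylor coefficients through order $q$. Both act smoothly on states with $k\le2$. Taylor's theorem then gives, on those states,
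$$\prod_ie^{sc_iA_i}=e^{s^2Z}+O(s^{q+1}). \tag{S12}$$

We repeat this product $R$ times, with $s^2=\pi/(18R)$. After each repetition we reset the reference vector to the one produced by $e^{s^2Z}$, at the cost given in Eq. (S12). It then lies in $k\le2$ again.

Every reference vector is thus obtained from that subspace by a bounded number of gates of bounded strength. This justifies the uniform Schwartz bounds assumed above. All constants depend only on $q$, and $\tau_{\rm tot}=O(R\eta)$.

*Storage and retrieval.*—Switch the mirrors off and switch $|0\rangle\leftrightarrow|e_0\rangle$ on. A $\pi$ pulse between $|1\rangle$ and $|e_0\rangle$ ends the storage step and starts the retrieval step. In both steps the atoms couple to the even port through $\sqrt\beta J_-$ and decay locally through $\sigma_j^-$.

We compare this with an oscillator coupled through $\sqrt\Gamma\,a$, where $\Gamma=M\beta$. That oscillator absorbs or emits an exponential pulse of duration $T=\Gamma^{-1}\ln(1/\eta)$ with efficiency $1-\eta$. The coupling $g(t)$ of the corresponding input or output cavity satisfies
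$$\int|g|\,dt\le\frac{\pi}{\sqrt\Gamma\,\sqrt{1-\eta}}=O(\Gamma^{-1/2}).$$

The reference state contains at most two quanta. By Eq. (S8), local decay differs by $O(1)$ from a classical walk $J\to J+1$ of rate $M/2-J$. Sectors with $J<M/4$ are again controlled by Eq. (S9).

On these states,
$$\sqrt\beta J_-=\sqrt\Gamma\,\big[a+O(1-2J/M+1/M)\big].$$
The mean of $1-2J/M$ is $O(\tau_{\rm tot}+1/M)$ by Eq. (S9), and it does not increase during retrieval.

Duhamel's formula bounds the trace-norm error of either step by
$$O\big(\eta+T+(\Gamma T+1)(\tau_{\rm tot}+1/M)\big)=O\big(R\eta\ln(1/\eta)\big). \tag{S13}$$

*Total error.*—We add the errors in the distance $\mathcal P=\sqrt{1-\text{fidelity}}$. It obeys the triangle inequality, contracts under channels, and satisfies $\mathcal P^2\le\|\rho-\rho'\|_1$ [25]. For two mixtures over $J$ of pure states with equal weights, $\mathcal P^2$ is at most the mean squared difference of the vectors.

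For $R\eta$ small, Eqs. (S9)–(S11) show that each elementary gate contributes
$$\mathcal P^2=O\big(\tau+M^{-2/3}+\mu^2M\tau_{\rm tot}+\tau_{\rm tot}^2+\tau_{\rm tot}/M\big)=O(R\eta).$$
There are $O(R)$ such gates. Equation (S12) contributes $\mathcal P=O(R^{(1-q)/2})$ in total. Adding Eq. (S13) and including both fibers,
$$\varepsilon=O\big(R^{1-q}+R^3\eta+R\eta\ln(1/\eta)\big).$$

Choose $R=\lceil\eta^{-1/(q+2)}\rceil$. Then $R\eta\to0$ as $\eta\to0$, so the assumption $\tau_{\rm tot}\le1/10$ holds, and
$$\varepsilon=O\big(\eta^{\,1-3/(q+2)}\big).$$
Taking $q\ge3/\delta$ proves Eq. (4). ∎

## References

1. D. E. Chang, V. Vuletić, and M. D. Lukin, Nat. Photonics **8**, 685 (2014).
2. M. Bajcsy, A. S. Zibrov, and M. D. Lukin, Nature **426**, 638 (2003).
3. A. André, M. Bajcsy, A. S. Zibrov, and M. D. Lukin, Phys. Rev. Lett. **94**, 063902 (2005).
4. F. Blatt, L. S. Simeonov, T. Halfmann, and T. Peters, arXiv:1603.05432.
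5. M. Hafezi, D. E. Chang, V. Gritsev, E. Demler, and M. D. Lukin, Phys. Rev. A **85**, 013822 (2012).
6. T. Peters, T.-P. Wang, A. Neumann, L. S. Simeonov, and T. Halfmann, arXiv:1906.05771.
7. I. Iakoupov, J. Borregaard, and A. S. Sørensen, Phys. Rev. Lett. **120**, 010502 (2018).
8. D. E. Chang, L. Jiang, A. V. Gorshkov, and H. J. Kimble, New J. Phys. **14**, 063003 (2012).
9. L.-M. Duan and H. J. Kimble, Phys. Rev. Lett. **92**, 127902 (2004).
10. M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).
11. M. H. Schleier-Smith, I. D. Leroux, and V. Vuletić, Phys. Rev. A **81**, 021804(R) (2010).
12. E. Davis, G. Bentsen, and M. Schleier-Smith, Phys. Rev. Lett. **116**, 053601 (2016).
13. T. Opatrný, arXiv:1702.03124.
14. L. Wang *et al.*, arXiv:2301.04520.
15. R. Yanagimoto *et al.*, arXiv:1912.11408.
16. C. Mewes and M. Fleischhauer, Phys. Rev. A **72**, 022327 (2005).
17. S. Omanakuttan, T. Thurtell, A. K. Forbes, V. Buchemmavari, and B. Q. Baragiola, arXiv:2601.17592.
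18. S. Lloyd and S. L. Braunstein, Phys. Rev. Lett. **82**, 1784 (1999).
19. A. M. Childs and N. Wiebe, J. Math. Phys. **54**, 062202 (2013).
20. E. Knill, R. Laflamme, and G. J. Milburn, Nature **409**, 46 (2001).
21. A. H. Kiilerich and K. Mølmer, Phys. Rev. A **102**, 023717 (2020).
22. F. Reiter and A. S. Sørensen, Phys. Rev. A **85**, 032111 (2012).
23. B. A. Chase and J. M. Geremia, Phys. Rev. A **78**, 052101 (2008).
24. N. Shammah, S. Ahmed, N. Lambert, S. De Liberato, and F. Nori, Phys. Rev. A **98**, 063815 (2018).
25. M. Tomamichel, R. Colbeck, and R. Renner, IEEE Trans. Inf. Theory **56**, 4674 (2010).
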